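\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mw}{\mathbin{-\!\!*}}
\newcommand{\sept}{\mathbin{-\!\!\circledast}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\Types}{\operatorname{Types}}
\newcommand{\Match}{\operatorname{Match}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{\mathsf{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{An Optimal Decision Procedure for\\ First-Order Guarded Separation Logic}
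\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matheja, Pagel and Zuleger decide quantifier-free guarded separation logic in time $2^{2^{O(n^2\log n)}}$ when all inductive definitions satisfy progress, connectivity and establishment. We extend their theorem to a logic with unrestricted first-order quantification, and we weaken its hypotheses: predicates that generate heaps need only establishment, and predicates that test heaps need only progress and connectivity. Formulas of size $n$, width $w\le n$ and quantifier rank $k$ are decided in $(k+2)$-fold exponential time, with top exponent $O(w^2\log w+w\log n)$. Rank zero already contains the original logic. For every $k$ we prove an unconditional matching lower bound. We also show that establishment cannot be replaced by restrictedness in guarded separation logic, which answers an open question.
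\end{abstract}

\section{Introduction}

Separation logic (SL) \cite{Rey} specifies the memory of pointer programs with two connectives. The separating conjunction $*$ splits a heap, and the magic wand $\mw$ extends it. Data structures are described by a \emph{system of inductive definitions} (SID), and verification conditions become satisfiability or entailment queries. These queries easily become undecidable. This happens for entailments between symbolic heaps over arbitrary SIDs \cite{Ant}, and for quantifier-free SL with the wand and a single list predicate \cite{DLM}.

Iosif, Rogalewicz and \v{S}im\'a\v{c}ek \cite{IRS} proved that entailment between symbolic heaps is decidable if the SID satisfies \emph{progress}, \emph{connectivity} and \emph{establishment}. The problem is then 2-\textsc{ExpTime}-hard \cite{EIPhard}. Their result has been extended in two directions.

Matheja, Pagel and Zuleger \cite{MPZ} enlarge the class of formulas. Their \emph{guarded separation logic} (GSL) allows negation, magic wand and septraction in conjunction with another GSL formula. Their main theorem decides GSL in time $2^{2^{O(n^2\log n)}}$. It requires all three conditions on all predicates. It also excludes quantifiers, for which they show their abstraction to be too coarse.

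Echenim, Iosif and Peltier enlarge the class of SIDs, but consider only entailments between symbolic heaps and their disjunctions. They replace establishment by \emph{restrictedness}, a condition on (dis)equalities \cite{EIPcsl}. In their \emph{safe} entailments \cite{EIPsafe}, the left-hand side needs only progress. They also note that, in the setting of \cite{IRS}, establishment matters only on the left, and they obtain the time bound $2^{2^{O(w^8\log n)}}$ there, where $w$ bounds the size of the formulas and of each rule. Both \cite{MPZ} and \cite{EIPcsl} ask whether the two directions can be combined.

This article gives one decision procedure that covers both directions and adds quantifiers. It also determines the exact cost of doing so.

\paragraph{First-order guarded separation logic.}
Our logic FGSL distinguishes two roles of a formula. A \emph{guard} generates heaps; the whole formula and the antecedent of each wand must be guards. A \emph{test} inspects a given heap, and may use negation and quantifiers freely. For example,
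\[
\pr{lseg}(x,y)\wedge\neg\forall z.\bigl(\pr{lseg}(y,z)\mw\pr{lseg}(x,z)\bigr)
\]
consists of a guard and a test. The \emph{rank} of a formula counts nested quantifier blocks and unguarded separating conjunctions outside symbolic heaps.

\paragraph{Contributions.}
\begin{itemize}
\item We decide FGSL formulas of rank $k$ in time $\exp_{k+2}(O(w^2\log w+w\log n))$, where $\exp_j$ is a tower of $j$ exponentials (Theorem~\ref{thm:main}). Guards need neither progress nor connectivity, and tests need no establishment. For $k=0$, this is the main theorem of \cite{MPZ} for a larger logic, under weaker hypotheses, and with a finer bound.
\item We decide a class of entailments that contains the safe ones and puts no condition on the left-hand side, within the same bound (Theorem~\ref{thm:safe}).
\item We prove that rank $k$ is $(k+2)$-\textsc{ExpTime}-complete and that the exponent $w^2\log w$ is optimal up to a constant factor (Theorem~\ref{thm:lower}).
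\item We answer the question of \cite{MPZ,EIPcsl} negatively: over restricted SIDs, even a conjunction of two symbolic heaps is undecidable. Dropping any other restriction of FGSL also gives an undecidable logic (Section~\ref{sec:undec}).
\end{itemize}

\paragraph{Origins of the techniques.}
Partial derivations with holes and the fixed-point computation of types come from \cite{MPZ}, as does the grammar encoding in Section~\ref{sec:undec}. Normal derivations adapt the normal structures of \cite{EIPcsl}. Separated unions and chunks are taken from strong-separation logic \cite{PZ}, although we keep the standard semantics. Treating quantifiers by sets of types is the classical composition method \cite{FV,Cou}. Without the wand and under all three conditions, mere decidability can be obtained from the translation to monadic second-order logic in \cite{IRS}. Our lower bound uses Stockmeyer's nested counters \cite{Sto} and, like \cite{EIPhard}, encodes alternating computations as heaps.

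\paragraph{Organization of the article.}
Sections~\ref{sec:notation} and~\ref{sec:sl} fix notation and recall SL. Section~\ref{sec:fgsl} introduces FGSL, and Section~\ref{sec:undec} justifies its restrictions. Section~\ref{sec:towards} outlines the abstraction, which Sections~\ref{sec:forests} and~\ref{sec:types} construct. Section~\ref{sec:algo} contains the decision procedure and the main results. Three longer proofs are in the Appendix.

\section{Notation}\label{sec:notation}

Sequences are written in boldface and are treated as sets when convenient. Functions act on sequences, sets and heaps pointwise. The symbol $\uplus$ denotes the union of partial functions with disjoint domains. We put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Logarithms are binary.

\section{Separation Logic with Inductive Definitions}\label{sec:sl}

\subsection{Syntax and Semantics}

We use the memory model of \cite{MPZ}. \emph{Values} are integers, \emph{locations} are positive integers, and $\nil=0$. A stack $s$ maps variables to values. A heap $h$ is a finite set of \emph{cells} $\ell\mapsto\vec a$ with pairwise different \emph{addresses} $\ell$. Each address is a location, and the \emph{fields} $\vec a$ form a nonempty sequence of values. We write $\val(h)$ for the set of all addresses and fields of $h$.

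Terms are variables or values; the latter are called \emph{constants}. The atoms are $\emp$, $u=v$, $u\ne v$, $u\mapsto\vec v$ and predicate calls $p(\vec u)$. The first three hold only on the empty heap, and $u\mapsto\vec v$ holds only on the heap consisting of that cell. Boolean connectives and quantifiers are classical. Moreover,
\begin{align*}
(s,h)\models\phi*\psi&\iff h=h_1\uplus h_2\text{ for some }(s,h_1)\models\phi\text{ and }(s,h_2)\models\psi,\\
(s,h)\models\phi\sept\psi&\iff (s,h\uplus h')\models\psi\text{ for some }(s,h')\models\phi\text{ disjoint from }h.
\end{align*}
We treat $\phi\mw\psi=\neg(\phi\sept\neg\psi)$, $\forall\vec x.\phi=\neg\exists\vec x.\neg\phi$ and $\true=\emp\vee\neg\emp$ as abbreviations.

A \emph{symbolic heap} has the form $\exists\vec y.\,\alpha_1*\dots*\alpha_m$ with atoms $\alpha_i$. An SID is a finite set of rules $p(\vec x)\Leftarrow\eta$, where $\eta$ is a symbolic heap with free variables among the distinct parameters $\vec x$.

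An \emph{instance} of a rule replaces all its variables by values so that its (dis)equalities hold and its addresses are locations. An instance has a \emph{head} call, some \emph{body calls} and some cells. A \emph{partial derivation} is a finite tree of instances whose cells have pairwise different addresses. The children of a node are assigned to different occurrences of its body calls, and the head of each child equals the call it is assigned to. Unassigned body calls are \emph{holes}. A \emph{derivation} of a call $c$ has no holes and has head $c$ at the top. Finally, $(s,h)\models p(\vec u)$ iff $h$ is the set of cells of a derivation of $p(s(\vec u))$.

\subsection{Conditions on Rules}

The \emph{root} of a call is its first argument.
\begin{itemize}
\item A rule $p(\vec x)\Leftarrow\eta$ is \emph{connected} if $\eta$ has exactly one points-to atom, this atom has the form $x_1\mapsto\vec u$, and the root of every call in $\eta$ is in $\vec u$ or is a constant. This combines progress and connectivity. Constant roots are allowed as in \cite{EIPcsl}.
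\item A rule is \emph{established} if, in every model of its quantifier-free body, each existential variable is allocated or equals a parameter, $\nil$, or a constant of the SID.
\end{itemize}
An atom or symbolic heap is connected (established) if all rules on which it depends are. Up to the order of parameters, every rule admitted in \cite{MPZ} has both properties. As there, establishment is a hypothesis on the input.

\section{The First-Order Guarded Fragment}\label{sec:fgsl}

\subsection{Guards and Tests}

\begin{definition}[FGSL]\label{def:fgsl}
\emph{Guards} $\gamma$ and \emph{tests} $\theta$ are given by
\begin{align*}
\gamma&::=\alpha\mid\gamma*\gamma\mid\gamma\vee\gamma\mid\gamma\wedge\theta,\\
\theta&::=\eta\mid\neg\theta\mid\theta\wedge\theta\mid\theta\vee\theta\mid\exists\vec x.\theta\mid\theta*\theta\mid\gamma\sept\theta,
\end{align*}
where $\alpha$ is an established atom and $\eta$ is a connected symbolic heap. Each test $\theta_1*\theta_2$ must be of one of two kinds:
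\begin{itemize}
\item \emph{guarded}: both $\theta_1$ and $\theta_2$ are also guards; or
\item \emph{free}: both are \emph{wand-free}, that is, contain no $\sept$.
\end{itemize}
An FGSL formula is a guard, given with its parse. The \emph{rank} of a guard or test is the largest number of nested blocks $\exists\vec x$ and free conjunctions in it. Nothing inside a symbolic heap $\eta$ is counted.
\end{definition}

Throughout, $n$ is the number of symbols in the formula and the SID, and $K$ is the set of their constants together with $\nil$. The \emph{width} $w\ge2$ is the least common upper bound on $|K|$, the arities, the number of distinct variables in the formula, and the number of variables in any single rule.

\begin{example}\label{ex:gsl}
GSL is generated from atoms that are both connected and established by $*$, $\wedge$, $\vee$, and the forms $\phi\wedge\neg\psi$, $\phi\wedge(\psi\mw\chi)$ and $\phi\wedge(\psi\sept\chi)$. By induction, every GSL formula is both a guard and a test, and has rank $0$.

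Now add $\exists x.\phi$ and $\phi\wedge\forall x.\psi$ to GSL. Existential quantifiers can be moved out of $*$, $\wedge$, $\vee$ and the left operand of $\sept$. All other operands may be arbitrary tests. So each formula is equivalent to some $\exists\vec x.\beta$, where $\beta$ is both a guard and a test. The prefix does not affect satisfiability. Hence FGSL also covers GSL with arbitrary quantifiers.
\end{example}

\subsection{Pointed Heaps}

A \emph{renaming} is a permutation of the values that fixes $K$ pointwise and maps the set of locations onto itself. Satisfaction is invariant under renamings. When we replace a value by a fresh one, we choose a location iff the old value is a location.

A \emph{pointed heap} $(N,h)$ is a heap with a finite set $N\supseteq K$ of values, called \emph{names}. We write $h'\cong_N h$, and call $h'$ a \emph{copy} of $h$, if a renaming that fixes $N$ pointwise maps $h$ to $h'$. Further:
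\begin{itemize}
\item $(N,h)$ is \emph{guarded} if $\val(h)\subseteq\dom(h)\cup N$;
\item $(N,h)$ is \emph{rooted} if every cell can be reached from a name by following fields;
\item $h_1,h_2$ are \emph{$N$-separated} if their domains are disjoint and $\val(h_1)\cap\val(h_2)\subseteq N$.
\end{itemize}
We use three elementary facts.
\begin{enumerate}
\item[(F1)] Heaps $h_1,h_2$ that allocate no common name have $N$-separated copies. The union of such copies is unique up to $\cong_N$.
\item[(F2)] Guarded heaps with disjoint domains are $N$-separated, because a shared value is unallocated in one of them.
\item[(F3)] An $N$-separated union is guarded iff both parts are, and rooted iff both parts are. Indeed, a pointer from one part to a cell of the other has a name as its target.
\end{enumerate}

\subsection{Normal Derivations}

A derivation is \emph{$N$-normal} if the following holds for every node $u$: each value outside $N$ that occurs both inside and outside the subtree of $u$ is an argument of the head of $u$.

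\begin{lemma}[Normalization]\label{lem:normal}
Let $D$ be a derivation of a call $c$ whose arguments lie in $N$.
\begin{enumerate}
\item There are an $N$-normal derivation $D^\circ$ of $c$ and a map $f$ on values with $f(D^\circ)=D$, such that $f$ is the identity on $N$ and maps no other value into $N$.
\item If $c$ is established, then $D$ is $N$-normal and its heap is guarded.
\end{enumerate}
\end{lemma}

\begin{proof}
For a value $a\notin N$, consider the nodes whose instance contains $a$. Link such a node to its parent if $a$ is an argument of its head. In each connected component, replace $a$ by a fresh value of its own. Do this for all $a\notin N$, call the result $D^\circ$, and let $f$ undo the replacement. Every instance is renamed injectively, heads still match body calls, and addresses stay distinct. So $D^\circ$ is a derivation, and it is normal by construction.

Let $c$ be established. Consider a component for $a$, with fresh value $a'$ and topmost node $u$. Then $a'$ is neither a constant nor an argument of the head of $u$. So it instantiates an existential variable at $u$. By establishment, $a'$ is an address in $D^\circ$. Thus every component for $a$ contains a cell with address $a$ in $D$, and there is exactly one component. Hence $D$ is a renamed version of $D^\circ$, and all its values outside $N$ are allocated.
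\end{proof}

\begin{corollary}\label{cor:guarded}
Let $s$ map the free variables of a guard $\gamma$ into $N$, and let $(s,h)\models\gamma$. Then $(N,h)$ is guarded. If $\gamma$ is also a test, then $(N,h)$ is rooted.
\end{corollary}

\begin{proof}
By induction on $\gamma$, the heap $h$ is a disjoint union of models of established atoms with arguments in $N$. These are guarded by Lemma~\ref{lem:normal}. If $\gamma$ is a test, these atoms are also connected, so each cell is reachable from an argument or a constant.
\end{proof}

\section{Beyond FGSL: Undecidability Proofs}\label{sec:undec}

Two restrictions of FGSL are already known to be necessary. Satisfiability of a test without a guard is undecidable, even for the form $(p(\vec x)*\true)\wedge(q(\vec y)*\true)$ \cite{MPZ}. Entailment between established symbolic heaps is undecidable if the right-hand side need not be connected \cite{EIPsafe}. We treat the remaining three.

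\begin{theorem}\label{thm:undec}
Satisfiability is undecidable for each of the following classes.
\begin{enumerate}
\item Conjunctions $\eta_1\wedge\eta_2$ of quantifier-free connected symbolic heaps, even if no equality or disequality occurs in them or in the SID.
\item FGSL with $\true$ allowed as the left operand of $\sept$.
\item FGSL without the condition on tests $\theta_1*\theta_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_1,G_2$ be context-free grammars over $\{0,1\}$ in Chomsky normal form, with disjoint nonterminals and start symbols $S_1,S_2$. It is undecidable whether their languages intersect \cite{BPS}. Put $b_0=\nil$ and $b_1=x$, and take the following rules, for $i\in\{0,1\}$:
\begin{align*}
A(t,x,y)&\Leftarrow\exists l,r,z.\ t\mapsto\tup{l,r}*B(l,x,z)*C(r,z,y)&&\text{for each production }A\to BC,\\
A(t,x,y)&\Leftarrow t\mapsto\tup{x,\nil}*L_i(x,y)&&\text{for each production }A\to i,\\
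L_i(x,y)&\Leftarrow x\mapsto\tup{y,b_i},\\
W(x)&\Leftarrow\exists y.\ x\mapsto\tup{y,b_i}*W(y),&&W(x)\Leftarrow x\mapsto\tup{\nil,b_i},\\
J(t)&\Leftarrow\exists l,r.\ t\mapsto\tup{l,r}*J(l)*J(r),&&J(t)\Leftarrow\exists y.\ t\mapsto\tup{y,\nil}.
\end{align*}
All rules are connected, and only the last one is not established. Let $P_i=S_i(t_i,x,\nil)$. The \emph{word at $x$} in a heap is read by following first fields from $x$ to $\nil$; a cell contributes $0$ iff its second field is $\nil$. Induction on derivations and on parse trees gives:
\begin{enumerate}
\item[(a)] If a subheap of $h$ satisfies $P_i$, then the word at $x$ in $h$ lies in $L(G_i)$.
\item[(b)] If $u\in L(G_1)\cap L(G_2)$, then there are a stack and disjoint heaps $h_u,h_1,h_2$ with $h_u\models W(x)$, $h_i\models J(t_i)$ and $h_u\uplus h_i\models P_i$.
\end{enumerate}
For the three classes, use
\begin{gather*}
(P_1*J(t_2))\wedge(J(t_1)*P_2),\qquad
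W(x)\wedge(\true\sept P_1)\wedge(\true\sept P_2),\\
P_1\wedge\bigl(W(x)*(P_2\sept(P_1*\true))\bigr).
\end{gather*}
If the languages intersect, then (b) gives the models $h_u\uplus h_1\uplus h_2$, $h_u$ and $h_u\uplus h_1$, respectively. Conversely, a model of the first or third formula yields one heap with subheaps satisfying $P_1$ and $P_2$, so (a) applies. A model of the second formula contains the entire word at $x$, and (a) applies to both of its extensions.
\end{proof}

Rules without (dis)equalities are restricted in the sense of \cite{EIPcsl,EIPsafe}. Moreover, $\eta_1\wedge\eta_2$ is equivalent to each of
\[
\eta_1\wedge\neg(\eta_1\wedge\neg\eta_2),\qquad\eta_1\wedge(\emp\mw\eta_2),\qquad\eta_1\wedge(\emp\sept\eta_2).
\]
So GSL over restricted SIDs is undecidable, and each of its guarded connectives suffices for this.

\section{Towards a Compositional Abstraction}\label{sec:towards}

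We will assign finitely many types to pointed heaps, so that the type of a heap determines which tests it satisfies. Types of large heaps must be computable from types of small ones.

\begin{definition}[Abstraction]\label{def:abs}
An \emph{abstraction} $\tau$ assigns a \emph{type} $\tau(N,h)$ to every pointed heap. It commutes with renamings and satisfies $\tau(N,h)=\tau(N,h')$ for $h\cong_Nh'$. Moreover, there are algorithms for four operations.
\begin{itemize}
\item \emph{Composition} computes $\tau(N,h_1\uplus h_2)=\tau(N,h_1)\bullet\tau(N,h_2)$ from the two types, if $h_1,h_2$ are $N$-separated.
\item \emph{Forgetting} computes $\tau(N\setminus\{\ell\},h)$ from $\tau(N,h)$ and $\ell\in N\setminus K$.
\item \emph{Extension} computes $\tau(N\cup\{\ell\},h)$ from $\tau(N,h)$ and $\ell\notin N\cup\val(h)$.
\item \emph{Initialization} computes $\tau(N,h)$ if $h$ has at most one cell and $\val(h)\subseteq N$.
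\end{itemize}
\end{definition}

\begin{example}[Header]
The \emph{header} of $(N,h)$ records $N$, the allocated names $N\cap\dom(h)$, the occurring names $\occ=N\cap\val(h)$, the reachability relation on $N$, and whether the heap is rooted. It is an abstraction. Composition takes unions, closes reachability transitively, and uses (F3). After forgetting $\ell$, the heap is rooted iff it was rooted before and $\ell$ is unallocated or reachable from another name. The remaining updates are immediate.
\end{example}

All our types contain the header. We start from an abstraction that decides connected symbolic heaps. It must also work for heaps that are not guarded, since free conjunctions produce such heaps. Each quantifier block or free conjunction then costs one powerset construction. Guarded conjunctions and wands cost no further exponential, because they cut and join heaps only at names.

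\section{Forests and Their Profiles}\label{sec:forests}

We replace each points-to atom of a test by a call to a new predicate whose only rule allocates that cell. Its parameters are the address and the other variables of the atom. The rule is connected and established, and $w$ and $n$ grow by at most a constant factor.

\begin{definition}[Forest, profile]
Let $M\supseteq K$ be finite. An \emph{$M$-forest} of $h$ is a finite set of partial derivations over connected rules such that
\begin{enumerate}
\item every cell of $h$ occurs exactly once, and no other cell occurs;
\item an instance is at the top of its tree iff its address is in $M$;
\item the roots of the holes are pairwise different and lie in $M$.
\end{enumerate}
Its \emph{profile} contains, for each tree, the pair $(c,H)$ of its top head and its set of holes.
\end{definition}

If a profile $\pi$ contains different pairs $(c,H)$ and $(d,H')$ with $d\in H$, then \emph{plugging} $d$ replaces them by $(c,(H\setminus\{d\})\cup H')$. This corresponds to attaching one tree to a hole of another. We define $\pi/\ell$ as $\pi$ if no head or hole has root $\ell$, and as the result of plugging a call with root $\ell$ if that is possible. Otherwise $\pi/\ell$ is undefined.

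\begin{lemma}\label{lem:forest}
\begin{enumerate}
\item[(a)] If $h_1,h_2$ are $M$-separated, then the $M$-forests of $h_1\uplus h_2$ are the unions of $M$-forests of $h_1$ and $h_2$ that have no hole root in common.
\item[(b)] For $\ell\in M\setminus K$, the profiles of the $(M\setminus\{\ell\})$-forests of $h$ are the defined profiles $\pi/\ell$, where $\pi$ is the profile of an $M$-forest of $h$.
\item[(c)] For $\ell\notin M\cup\val(h)$, the $M$-forests and the $(M\cup\{\ell\})$-forests of $h$ coincide.
\item[(d)] Let $c_1,\dots,c_m$ be connected calls with roots in $M$. Then $h\models c_1*\dots*c_m$ iff their roots are distinct and repeated plugging turns the profile of some $M$-forest of $h$ into $\{(c_1,\emptyset),\dots,(c_m,\emptyset)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The address of an instance below the top of a tree lies outside $M\supseteq K$. By connectedness it is a field of the parent's cell. So both cells lie in the same $h_i$, and hence each tree lies in one $h_i$. The converse is clear.

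(b) An $(M\setminus\{\ell\})$-forest has no hole with root $\ell$. If $\ell\notin\dom(h)$, it is an $M$-forest. Otherwise, cutting the edge above the instance with address $\ell$ gives an $M$-forest. Conversely, if $\pi/\ell$ is defined for an $M$-forest, the corresponding attachment, if any, leaves no top and no hole with root $\ell$.

(c) Roots of tops are addresses, and roots of holes are fields or constants. None of them is $\ell$.

(d) Cut the derivations of the $c_i$ above every instance with address in $M$. The resulting holes have distinct roots, since these roots are addresses of different cells. Conversely, plugging assembles derivations of the $c_i$ that together cover $h$.
\end{proof}

\section{The Type Abstraction}\label{sec:types}

\subsection{Types for Symbolic Heaps}

Without establishment, the arguments in a profile may be arbitrary values, inside or outside the heap. We therefore record which of them may occur in the heap.

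\begin{definition}\label{def:base}
For $\vec v\in\mathbb Z^w$ and a profile $\pi$, let $U(\vec v,\pi)$ be the set of values outside $N$ that occur in $\vec v$ or $\pi$. The type $\sigma_0(N,h)$ consists of the header and of all triples $(\vec v,\pi,E)$ with the following property: some copy $h'\cong_Nh$ has an $(N\cup\vec v)$-forest with profile $\pi$, and
\[
U(\vec v,\pi)\cap\val(h')\ \subseteq\ E\ \subseteq\ U(\vec v,\pi).
\]
We say that this copy and forest \emph{realize} the triple.
\end{definition}

The tuple $\vec v$ holds values for the quantified variables of a symbolic heap. We allow $E$ to be larger than necessary because a profile of one heap may mention a value that occurs only in the heap it is composed with.

\begin{lemma}\label{lem:base}
The map $\sigma_0$ is an abstraction. If $s$ maps the free variables of a connected symbolic heap $\eta$ into $N$, then $(s,h)\models\eta$ can be decided from $s$ and $\sigma_0(N,h)$.
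\end{lemma}

\begin{proof}
See Appendix~\ref{app:base}.
\end{proof}

\subsection{Types for Quantifiers and Separating Conjunctions}

Call two cells of $(N,h)$ adjacent if they share a value outside $N$. The connected components are the \emph{chunks} of $(N,h)$. A split of $h$ is $N$-separated iff both parts are unions of chunks. In a rooted heap every chunk allocates a name: take the last name on a path to one of its cells. So there are at most $|N|$ chunks, and their headers are distinct. For an abstraction $\tau$, define
\begin{align*}
\tau^\exists(N,h)&=\{(\vec v,\tau(N\cup\vec v,h'))\mid\vec v\in\mathbb Z^w,\ h'\cong_Nh\},\\
\tau^*(N,h)&=\{(\tau(N,h_1),\tau(N,h_2))\mid h=h_1\uplus h_2\},\\
\tau^\circ(N,h)&=\{\tau(N,c)\mid c\text{ a chunk of }(N,h)\}\quad\text{if $(N,h)$ is rooted, and $\bot$ otherwise.}
\end{align*}

\begin{lemma}\label{lem:constr}
If $\tau$ is an abstraction that contains the header, then so are $(\tau,\tau^\exists)$, $(\tau,\tau^*)$ and $(\tau,\tau^\circ)$.
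\end{lemma}

\begin{proof}
See Appendix~\ref{app:constr}.
\end{proof}

\begin{definition}[Types of level $j$]
For $j\ge0$, let $\tau_j=(\sigma_j,\sigma_j^\circ)$ and $\sigma_{j+1}=(\tau_j,\tau_j^\exists,\tau_j^*)$.
\end{definition}

\subsection{Finiteness}

Put $\Lambda=w^2\log w+w\log n$.

\begin{lemma}\label{lem:finite}
Fix $j$ and let $|N|=O(w)$. A $\tau_j$-type over $N$ can be stored in $\exp_{j+1}(O(\Lambda))$ bits, and the four operations take time $\exp_{j+1}(O(\Lambda))$. In particular, there are at most $\exp_{j+2}(O(\Lambda))$ such types.
\end{lemma}

\begin{proof}
The infinite sets in $\sigma_0$ and $\tau^\exists$ are closed under renamings that fix $N$. A profile has $O(w)$ calls with at most $w$ arguments each, so a triple mentions $O(w^2)$ values. Take a pool consisting of $N$ and the first $O(w^2)$ locations and non-locations outside $N$, large enough for two triples. We store only the triples over the pool, and only the pairs $(\vec v,t)$ with $\vec v$ in the pool. Any one or two members used by an operation can be renamed into the pool.

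There are $(n\cdot O(w^2)^w)^{O(w)}$ ways to choose the calls of a profile and $w^{O(w)}$ ways to group them. There are $2^{O(w^2)}$ choices for $E$ and $w^{O(w)}$ for $\vec v$. This gives $2^{O(\Lambda)}$ triples. The pool has $2^{O(w^2\log w)}$ permutations. So the operations of Appendix~\ref{app:base} take time $2^{O(\Lambda)}$.

The component $\sigma_j^\circ$ increases the size by a factor $O(w)$. The components $\tau_j^\exists$ and $\tau_j^*$ are subsets of sets of size $\exp_{j+2}(O(\Lambda))$, and they involve only $w$ additional names. Their operations apply those of $\tau_j$ to members or pairs of members. Induction on $j$ gives the claim.
\end{proof}

\section{Algorithms for Computing Types}\label{sec:algo}

\subsection{Computing the Types of Predicate Calls}

Fix $j$ and $N$ with $|N|=O(w)$. For a call $c$ of an \emph{arbitrary} predicate, let $N_c$ be $N$ together with the arguments of $c$, and put
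\[
T_j(c)=\{\tau_j(N_c,h)\mid h\text{ is the heap of an $N$-normal derivation of }c\}.
\]
Let $P$ consist of $N$, of $w$ further locations, and of $w$ further non-locations.

\begin{lemma}\label{lem:calls}
The sets $T_j(c)$ for all calls $c$ over $P$ can be computed in time $\exp_{j+2}(O(\Lambda))$.
\end{lemma}

\begin{proof}
Start with empty sets and repeat the following step until nothing changes. Choose an instance $\rho$ over $P$, with head $c$ and body calls $c_1,\dots,c_m$. Let $M$ be $N$ together with the values of $\rho$. Choose types $t_i$ already found for the $c_i$, and extend them to $M$. Starting from the type of the empty heap, compose them and the types over $M$ of the cells of $\rho$, provided no name is allocated twice. Forget $M\setminus N_c$ and add the result to the set for $c$.

\emph{Soundness.} Let $t_i$ come from a normal derivation $D_i$. Replace the values of $D_i$ outside $N_{c_i}$ by fresh values outside $P$, different for each $i$. This preserves $t_i$. Now $D_i$ shares only values in $N_{c_i}$ with $M$ and with the other derivations. So the extensions and compositions meet their preconditions, and attaching the $D_i$ to $\rho$ gives a normal derivation of $c$ with the computed type.

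\emph{Completeness.} Use induction on the height of a normal derivation of $c$. Its top instance $\rho$ has at most $w$ values outside $N$, so a renaming that fixes $N_c$ moves it into $P$. The subderivations are normal, so their types are found. By normality, the $i$-th one shares only values in $N_{c_i}$ with $M$ and with the others. Hence the step for $\rho$ produces the type of the whole derivation.

\emph{Complexity.} There are $n\cdot w^{O(w)}$ calls and instances over $P$. We process the body of an instance one atom at a time, keeping the set of intermediate types. By Lemma~\ref{lem:finite}, both the time per round and the number of rounds are $\exp_{j+2}(O(\Lambda))$.
\end{proof}

\subsection{Computing the Types of Guards and Evaluating Tests}

Let $\gamma$ and $\theta$ have rank at most $j$, let $s$ map their free variables into $N$, and let $t$ be a $\tau_j$-type over $N$. We define $\Types_j(\gamma,s,N)$ and $\Eval_j(\theta,s,t)$ by simultaneous recursion. Two types are \emph{compatible} if they allocate no common name.

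The set $\Types_j(\gamma,s,N)$ is computed as follows.
\begin{itemize}
\item For a call $p(\vec u)$, it is $T_j(p(s(\vec u)))$. Any other atom has at most one model under $s$, whose type is given by initialization.
\item For $\gamma_1\vee\gamma_2$, take the union.
\item For $\gamma_1*\gamma_2$, take all $t_1\bullet t_2$ with compatible $t_i\in\Types_j(\gamma_i,s,N)$.
\item For $\gamma_1\wedge\theta$, keep those $t\in\Types_j(\gamma_1,s,N)$ for which $\Eval_j(\theta,s,t)$ holds.
\end{itemize}
The truth value $\Eval_j(\theta,s,t)$ is computed as follows.
\begin{itemize}
\item For a symbolic heap, apply Lemma~\ref{lem:base} to the $\sigma_0$-component of $t$. Boolean connectives are evaluated classically.
\item For $\exists\vec x.\theta'$, check whether $\Eval_{j-1}(\theta',s',t')$ holds for some $(\vec v,t')$ in the $\tau_{j-1}^\exists$-component. Here $s'$ updates $s$ by mapping $\vec x$ to the first entries of $\vec v$.
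\item For a free $\theta_1*\theta_2$, check whether some $(t_1,t_2)$ in the $\tau_{j-1}^*$-component satisfies $\Eval_{j-1}(\theta_i,s,t_i)$ for $i=1,2$.
\item For a guarded $\theta_1*\theta_2$, return false if the $\sigma_j^\circ$-component is $\bot$. Otherwise, check whether it splits into two sets $C_1,C_2$ such that $\Eval_j(\theta_i,s,t_i)$ holds for $i=1,2$. Here $t_i$ is the pair formed by the composition of all types in $C_i$ and the set $C_i$.
\item For $\gamma\sept\theta'$, check whether $\Eval_j(\theta',s,t\bullet t')$ holds for some $t'\in\Types_j(\gamma,s,N)$ compatible with $t$.
\end{itemize}

\begin{lemma}[Correctness]\label{lem:correct}
\begin{enumerate}
\item $\Types_j(\gamma,s,N)=\{\tau_j(N,h)\mid(s,h)\models\gamma\}$.
\item If $(N,h)$ is guarded or $\theta$ is wand-free, then $\Eval_j(\theta,s,\tau_j(N,h))$ holds iff $(s,h)\models\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
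We use simultaneous induction on the formula.

(1) For calls, all derivations are $N$-normal by Lemma~\ref{lem:normal}. The other atoms and disjunction are clear. For $\gamma_1*\gamma_2$, disjoint models of the operands are guarded by Corollary~\ref{cor:guarded}, and hence separated by (F2). Conversely, models with compatible types have separated copies by (F1), and these are still models. For $\gamma_1\wedge\theta$, part (2) applies because models of $\gamma_1$ are guarded.

(2) Symbolic heaps and Boolean connectives are clear. For $\exists\vec x.\theta'$, observe that copies of $h$ satisfy the same formulas under $s$, and that copying and adding names preserve guardedness. The operands of a free conjunction are wand-free, so the induction hypothesis applies to every split.

Consider a guarded conjunction. If $h=h_1\uplus h_2$ with $(s,h_i)\models\theta_i$, then both parts are guarded and rooted by Corollary~\ref{cor:guarded}. So $h$ is rooted and, by (F2), both parts are unions of chunks. It therefore suffices to consider such splits. Their parts are rooted by (F3), so their $\tau_j$-types are the $t_i$ of the algorithm. The induction hypothesis applies to them: either $h$ is guarded, and then so are the parts by (F3), or both operands are wand-free.

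For $\gamma\sept\theta'$, the heap $h$ is guarded. Every model of $\gamma$ that is disjoint from $h$ is separated from it by (F2), and the union is guarded. Conversely, by (1) and (F1), every compatible $t'\in\Types_j(\gamma,s,N)$ is the type of such a model. The induction hypothesis for $\theta'$ finishes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}[Decidability of FGSL]\label{thm:main}
Satisfiability of FGSL is decidable. For every fixed $k$, formulas of rank at most $k$ are decided in time
\[
\exp_{k+2}\bigl(O(w^2\log w+w\log n)\bigr)\ \le\ \exp_{k+2}\bigl(O(n^2\log n)\bigr).
\]
\end{theorem}

\begin{proof}
Up to renaming, there are $w^{O(w)}$ stacks $s$ on the free variables of $\gamma$. By Lemma~\ref{lem:correct}, $\gamma$ is satisfiable iff $\Types_k(\gamma,s,K\cup\operatorname{img}(s))$ is nonempty for one of them. This algorithm is uniform in $k$.

Fix $k$. Each quantifier block adds at most $w$ names, so all name sets have $O(w)$ elements. They are drawn from $O(w^2)$ values. We store the result of every recursive call. By Lemma~\ref{lem:finite}, there are $\exp_{k+2}(O(\Lambda))$ different calls. By Lemmas~\ref{lem:finite} and~\ref{lem:calls}, each takes time $\exp_{k+2}(O(\Lambda))$, not counting its recursive calls.
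\end{proof}

\begin{corollary}
Entailments $\gamma\models\theta$ between a guard and a test of rank at most $k$ are decidable within the same bound. GSL is decidable in time $2^{2^{O(w^2\log w+w\log n)}}$, and it remains decidable when arbitrary quantifiers are added as in Example~\ref{ex:gsl}.
\end{corollary}

\begin{proof}
The entailment holds iff the guard $\gamma\wedge\neg\theta$ is unsatisfiable. The rest follows from Example~\ref{ex:gsl}.
\end{proof}

\subsection{Entailments without Establishment}

By Theorem~\ref{thm:undec}, guards must in general be established. This condition can nevertheless be dropped for entailments with a positive right-hand side. Call a connected symbolic heap \emph{restricted} if every disequality in it, and in the rules on which it depends, has a constant on one side.

\begin{theorem}\label{thm:safe}
Let $\phi$ be a closed symbolic heap over arbitrary rules. Let $\psi$ be a closed test of rank at most $k$, built from restricted symbolic heaps with $\wedge$, $\vee$, $*$, $\exists$ and $\forall$. Then $\phi\models\psi$ is decidable within the bound of Theorem~\ref{thm:main}.
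\end{theorem}

\begin{proof}
Add a rule $q()\Leftarrow\phi$ and let $N=K$. Since $\psi$ is wand-free, Lemmas~\ref{lem:calls} and~\ref{lem:correct} decide whether the heaps of all normal derivations of $q()$ satisfy $\psi$. This is necessary for the entailment. We show that it is sufficient.

Let $h\models\phi$. Lemma~\ref{lem:normal} gives $h=f(h^\circ)$, where $h^\circ$ is the heap of a normal derivation. The map $f$ sends the addresses of $h^\circ$ injectively to locations, fixes $K$, and maps no other value into $K$. Only finitely many of its values matter, so we may take it to be surjective. We claim that
\[
(s,h_0)\models\chi\quad\text{implies}\quad(f\circ s,f(h_0))\models\chi
\]
for all stacks $s$, all $h_0\subseteq h^\circ$, and all $\chi$ built as in the statement. The map $f$ preserves equalities and disequalities with a constant. So it maps derivations to derivations, which proves the claim for restricted symbolic heaps. The cases $\wedge$, $\vee$ and $\exists$ are immediate, $*$ uses injectivity on addresses, and $\forall$ uses surjectivity. Hence $h^\circ\models\psi$ implies $h\models\psi$.
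\end{proof}

The safe problems of \cite{EIPsafe} fall under the case $k=0$. One replaces their free variables by constants in all ways up to renaming, propagates these constants into the rules, and distributes disjunctions. With $w$ now bounding the size of the formulas and of each rule, this multiplies the size by $2^{O(w\log w)}$, which leaves the time bound unchanged.

\subsection{Optimality}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $k\ge0$, satisfiability of FGSL formulas of rank at most $k$ is $(k+2)$-\textsc{ExpTime}-complete. Moreover, there are constants $c_k,\varepsilon_k>0$ such that no algorithm decides the instances with $n\le w^{c_k}$ in time $O(\exp_{k+2}(\varepsilon_kw^2\log w))$. Both lower bounds hold for wand-free formulas without free conjunctions whose rules are all connected and established.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bounds, see Appendix~\ref{app:lower}.
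\end{proof}

\section{Conclusion}

Guarded separation logic remains decidable with arbitrary first-order quantifiers, and each level of rank costs exactly one exponential. The classical conditions on inductive definitions have separate roles: establishment is needed where heaps are generated, and progress and connectivity are needed where they are tested. Restrictedness can replace establishment in positive entailments, but not under classical conjunction.

Our lower bound is stated in terms of width, and it uses quantified symbolic heaps. We do not know whether the exponent $n^2\log n$ is also optimal for quantifier-free GSL in terms of the size $n$ alone.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:base}}\label{app:base}

The invariance properties hold by definition. For initialization, the only copy of $h$ is $h$ itself, and a forest consists of at most one instance; we enumerate these instances. Below, we identify a type with its set of triples.

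\paragraph{Composition.}
Let $h_1,h_2$ be $N$-separated. We claim that $\sigma_0(N,h_1\uplus h_2)$ consists of all $(\vec v,\pi_1\cup\pi_2,E)$ such that, for some $(\vec v,\pi_i,E_i)\in\sigma_0(N,h_i)$,
\begin{itemize}
\item $\pi_1$ and $\pi_2$ have no hole root in common,
\item $E_1\cap E_2=\emptyset$, and
\item $E_1\cup E_2\subseteq E\subseteq U_1\cup U_2$, where $U_i=U(\vec v,\pi_i)$.
\end{itemize}
A copy of $h_1\uplus h_2$ is a separated union of copies $h_1',h_2'$. By Lemma~\ref{lem:forest}(a), each of its forests splits accordingly. Taking $E_i=U_i\cap\val(h_i')$ proves one inclusion.

Conversely, let $h_i'$ and $F_i$ realize $(\vec v,\pi_i,E_i)$. Replace all their values outside $N\cup U_i$ by fresh values outside $U_1\cup U_2$, different for $i=1$ and $i=2$. They still realize the same triples. Now every value of $h_i'$ is a name, lies in $E_i$, or is fresh. So $h_1',h_2'$ are $N$-separated, and their union is a copy of $h_1\uplus h_2$ by (F1). Its values in $U_1\cup U_2$ lie in $E_1\cup E_2$. By Lemma~\ref{lem:forest}(a), this union and $F_1\cup F_2$ realize the required triple.

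\paragraph{Forgetting.}
Let $N'=N\setminus\{\ell\}$. For $(\vec v,\pi,E)\in\sigma_0(N,h)$, put $\pi'=\pi$ if $\ell\in\vec v$. Otherwise put $\pi'=\pi/\ell$, and discard the triple if this is undefined. Let $U'$ be the set of values outside $N'$ in $\vec v$ and $\pi'$. Output all $(\vec v,\pi',E')$ with
\[
U'\cap\bigl(E\cup(\{\ell\}\cap\val(h))\bigr)\ \subseteq\ E'\ \subseteq\ U',
\]
and close the result under renamings that fix $N'$. The header tells us whether $\ell\in\val(h)$.

By Lemma~\ref{lem:forest}(b), every output is in $\sigma_0(N',h)$. Conversely, up to a renaming that fixes $N'$, every triple of $\sigma_0(N',h)$ is realized on $h$ itself. Lemma~\ref{lem:forest}(b) then provides a suitable $\pi$, and the choice $E=U(\vec v,\pi)\cap\val(h)$ outputs the triple.

\paragraph{Extension.}
For $\ell\notin N\cup\val(h)$, keep the triples with $\ell\notin E$. Such a triple is realized on a copy $h'$ with $\ell\notin\val(h')$. This is automatic if $\ell\in U(\vec v,\pi)$, and otherwise we replace $\ell$ by a fresh value. The copies $h'\cong_Nh$ that avoid $\ell$ are exactly the copies $h'\cong_{N\cup\{\ell\}}h$. On them, the $(N\cup\vec v)$-forests and the $(N\cup\{\ell\}\cup\vec v)$-forests coincide by Lemma~\ref{lem:forest}(c). This gives both inclusions.

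\paragraph{Deciding symbolic heaps.}
Let $\eta=\exists\vec y.\,c_1*\dots*c_m*\Pi$, where $\Pi$ collects the (dis)equalities. For each triple $(\vec v,\pi,E)$, update $s$ by mapping $\vec y$ to the first entries of $\vec v$. Check that $\Pi$ holds and that $\pi$ meets the condition of Lemma~\ref{lem:forest}(d) for the instantiated calls. Some triple passes iff some copy of $h$ satisfies $\eta$ under $s$, that is, iff $(s,h)\models\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:constr}}\label{app:constr}

In all three cases, invariance is clear, and initialization follows from the definitions and initialization for $\tau$.

\paragraph{The map $\tau^\exists$.}
For $N$-separated $h_1,h_2$, we have
\[
\tau^\exists(N,h_1\uplus h_2)=\{(\vec v,t_1\bullet t_2)\mid(\vec v,t_i)\in\tau^\exists(N,h_i),\ \occ(t_1)\cap\occ(t_2)\subseteq N\}.
\]
A copy of $h_1\uplus h_2$ is an $N$-separated union of copies, which are also $(N\cup\vec v)$-separated. This gives ``$\subseteq$''. For ``$\supseteq$'', let $t_i=\tau(N\cup\vec v,h_i')$ with $h_i'\cong_Nh_i$. Replace the values of $h_i'$ outside $N\cup\vec v$ by fresh ones, different for each $i$. This preserves $t_i$. The condition on $\occ$ makes $h_1',h_2'$ $N$-separated, and (F1) applies.

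To forget $\ell$, keep the pairs $(\vec v,t)$ with $\ell\in\vec v$, and forget $\ell$ in $t$ for all other pairs. Then close under renamings that fix $N\setminus\{\ell\}$. This is correct because, up to such a renaming, every pair arises from $h$ itself.

To extend by $\ell$, keep the pairs with $\ell\in\vec v$ and $\ell\notin\occ(t)$. Add the pairs with $\ell\notin\vec v$, after extending $t$ by $\ell$. These two kinds of pairs are exactly those that arise from copies avoiding $\ell$, that is, from the copies $h'\cong_{N\cup\{\ell\}}h$.

\paragraph{The map $\tau^*$.}
A split of $h_1\uplus h_2$ consists of a split of $h_1$ and a split of $h_2$. Subheaps of separated heaps are separated. So composition acts componentwise on all pairs of members. Forgetting and extension act componentwise on each member.

\paragraph{The map $\tau^\circ$.}
The new header tells us whether the result is $\bot$. If it is not, then the arguments are rooted too. The chunks of a separated union are the chunks of its parts. Extension does not change the chunks, so we extend each chunk type. Forgetting $\ell$ merges exactly the chunks in which $\ell$ occurs. We compose their types, if there are any, and then forget $\ell$ in every chunk type. \qed

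\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Fix $k$. For $m\ge2$, let $T_1=m^{m^2}$ and $T_{j+1}=2^{T_j}$, so that $T_{k+1}=\exp_{k+1}(m^2\log m)$.

\paragraph{Claim.}
Fix an alternating one-tape Turing machine. Suppose it uses at most $T_{k+1}$ cells on an input $u$ with $|u|\le m$. Then we can construct, in time polynomial in $m$, a formula of rank at most $k$ and width $\Theta(m)$ that is satisfiable iff $u$ is accepted. It is wand-free, has no free conjunctions, and uses only rules that are connected and established.

\medskip
The claim implies the theorem. Deterministic time $2^{O(S)}$ equals alternating space $S$ for $S(m)\ge\log m$ \cite{CKS}. Choosing $m$ polynomial in $|u|$ thus gives $(k+2)$-\textsc{ExpTime}-hardness. By the time hierarchy theorem \cite{HS}, some language is decidable in time $\exp_{k+2}(m^2\log m)$ on inputs of length $m$, but not in time $O(\exp_{k+2}(\frac12m^2\log m))$. Applying the claim to it with $m=|u|$ gives the second bound.

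We use a standard normal form. A configuration is a word of length $T_{k+1}$ over a finite alphabet $\Gamma$. It has exactly one symbol that carries a state, and it begins and ends with a blank. Each existential or universal configuration has two successors. An inner symbol of the $d$-th successor is a function $\delta_d$ of the three symbols around the same position.

\paragraph{Trees.}
We encode a computation by a finite binary tree whose letters have levels $0,\dots,k+2$:
\[
\Sigma_0=\{\underline0,\dots,\underline{m-1}\},\quad\Sigma_j=\{0_j,1_j\}\ (1\le j\le k),\quad\Sigma_{k+1}=\Gamma,\quad\Sigma_{k+2}=\{\$\}.
\]
Define \emph{blocks} by $B_1=\Sigma_0^{m^2}\Sigma_1$ and $B_{j+1}=B_j^+\Sigma_{j+1}$. The \emph{digits} of a non-root node of level $j\ge1$ are the nodes of level $j-1$ in the block that ends at it. For $j\le k+1$, they spell its \emph{index}, least significant digit first, in base $m$ if $j=1$ and in base $2$ otherwise. The digits of a $\$$-node spell a configuration. We view the digits of a level-$1$ node as $m$ \emph{rows} of length $m$.

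A top-down tree automaton of polynomial size checks the following.
\begin{enumerate}
\item[(G1)] Every branch spells a word in $\$B_{k+2}^+$. The root and all nodes of level at most $k+1$ have a first child and no second child.
\item[(G2)] Among the digits of a node of level at least $2$, the first has only minimal digits. The last, and no other, has only maximal digits.
\item[(G3)] The first configuration is the initial one, padded with blanks. Every configuration begins and ends with a blank and has exactly one state, which is not rejecting. The $\$$-node that closes it has zero, one or two children according to whether this state is accepting, existential or universal.
\end{enumerate}
Call the tree \emph{$j$-correct} if, for $1\le i\le j$, the digits of every non-root node of level $i+1$ have the indices $0,1,\dots,T_i-1$ in this order.

Letters are represented by distinct negative constants. We also use $2m$ constant locations $\lambda_i,\rho_i$. A node is a cell $x\mapsto\tup{\sigma,x_1,x_2,\boldsymbol\lambda,\boldsymbol\rho}$ with letter $\sigma$ and children $x_1,x_2$, where $\nil$ marks a missing child. With one predicate per automaton state, we obtain a predicate $\pr{shape}(r)$ for the trees that satisfy (G1)--(G3). Similarly, $\pr{tree}(x)$ describes all nonempty trees.

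\paragraph{Rulers.}
We must compare indices of $m^2\log m$ bits using only $O(m)$ variables. To do so, we represent each row by a position in a long list. For $1\le i\le m$ and $1\le c<m$, take the rules
\begin{align*}
\pr{fw}(x,p,e,e',\vec d)\Leftarrow{}& x\mapsto\tup{e',p}*x=e*d_1=\underline0*\dots*d_m=\underline0,\\
\pr{fw}(x,p,e,e',\vec d)\Leftarrow{}&\exists y.\ x\mapsto\tup{y,p}*d_1=\underline0*\dots*d_{i-1}=\underline0*d_i=\underline c\\
&\quad*\pr{fw}(y,x,e,e',\underline{m-1},\dots,\underline{m-1},\underline{c-1},d_{i+1},\dots,d_m).
\end{align*}
If $\vec d$ is a row with value $D$, this describes a doubly linked segment of $D+1$ cells from $x$ to $e$, preceded by $p$ and followed by $e'$. Define $\pr{bw}$ by the same rules with the two fields exchanged. Let $\overline{\vec d}$ replace each digit $c$ by $m-1-c$. For rows $\vec d,\vec d'$ with values $D,D'$, the formula
\[
\mathit{Cut}_i(e,e',\vec d,\vec d')=\pr{fw}(\lambda_i,\nil,e,e',\vec d)*\pr{bw}(\rho_i,\nil,e',e,\overline{\vec d'})
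\]
describes a doubly linked list from $\lambda_i$ to $\rho_i$ with $m^m+1+D-D'$ cells. Let $R$ be the separating conjunction of the formulas $\mathit{Cut}_i(e_i,e_i',\underline{\vec0},\underline{\vec0})$ for $1\le i\le m$, with free variables $e_i,e_i'$. It describes $m$ \emph{rulers} of length $m^m+1$. A ruler satisfies $\exists e,e'.\,\mathit{Cut}_i(e,e',\vec d,\vec d')$ iff $\vec d=\vec d'$.

Our guard is $\pr{shape}(r)*R$. All tests below are evaluated on its models.

\paragraph{Patterns.}
A downward path spells a word of steps $(\sigma,d)$, each consisting of a letter and the child taken. For a nondeterministic automaton with language $L$, let $\pr{seg}_L(x,y)$ describe a tree with root $x$ and one missing subtree at $y$, such that the nonempty path from $x$ to $y$ spells a word in $L$. It has one predicate per state. A transition from $q$ to $q'$ on $(\sigma,1)$ gives the rule
\[
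\pr{seg}_q(x,y)\Leftarrow\exists x_1,x_2.\ x\mapsto\tup{\sigma,x_1,x_2,\boldsymbol\lambda,\boldsymbol\rho}*\pr{seg}_{q'}(x_1,y)*\pr{tree}(x_2).
\]
We add the variants that replace $x_2$ by $\nil$ or, for accepting $q'$, replace $x_1$ by $y$, or both. Each variant omits the corresponding quantifiers and calls. Direction $2$ is symmetric. A \emph{pattern} is a symbolic heap
\[
\exists z.\ \pr{seg}_{L_0}(r,z_1)*\pr{seg}_{L_1}(z_1,z_2)*\dots*\pr{seg}_{L_p}(z_p,z)*\pr{tree}(z)*R
\]
with automata of polynomial size. It says that the \emph{marked} nodes $z_1,\dots,z_p$ lie on a branch in this order, and that the pieces of the branch spell words in $L_0,\dots,L_p$. We will mark only nodes of levels $1,\dots,k+1$.

Let $Q$ be a disjunction of patterns that mark two nodes $a,b$ of level $j$, with $a$ above $b$. We construct a test $\Match_j[Q]$ of rank $j-1$. On $(j-1)$-correct trees, it says that $Q$ holds for some $a,b$ \emph{with equal indices}.

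For $j=1$, modify each pattern as follows. Delete $R$, and existentially quantify $a$, $b$ and new variables $f_i,f_i'$ for $1\le i\le m$. The segment that ends at $a$ receives the $f_i,f_i'$ and $m$ parameters for a row, initially $\underline{\vec0}$. It guesses where its last $m^2$ nodes begin and counts these nodes in the predicate name. These nodes are the digits of $a$. Their letters are written into the row parameters one by one. The rule that completes row $i$ also calls the $\pr{fw}$-half of $\mathit{Cut}_i(f_i,f_i',\cdot,\cdot)$ with that row. The segment that ends at $b$ does the same with complemented digits and the $\pr{bw}$-half.

Only these two calls can allocate the cells of ruler $i$, and they must cover it exactly. So the modified pattern holds iff the original one holds for some $a,b$ whose rows all agree. It is still a symbolic heap, so $\Match_1[Q]$ has rank $0$.

For $1\le j\le k$, let $\mathit{Diff}_j$ mark $a',a,b',b$ in this order. It says that $a'$ is a level-$j$ digit of $a$, that $b'$ is a level-$j$ digit of $b$, and that their letters differ. This is a disjunction of two patterns. Put
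\[
\Match_{j+1}[Q]=\exists a,b.\ \bigl(Q\wedge\neg\Match_j[\mathit{Diff}_j]\bigr),
\]
where the inner test quantifies $a',b'$. On a $j$-correct tree, $a$ and $b$ have equal indices iff no two of their digits have equal indices and different letters. So this test has the required meaning.

\paragraph{The formula.}
We use three more kinds of conditions.
\begin{itemize}
\item $\mathit{Inc}_0$ says that, for two consecutive level-$1$ digits of some node, the second index is not the first plus one modulo $T_1$. An automaton guesses the offending position and keeps track of the carry. So this is one pattern without marked nodes.
\item $\mathit{Inc}_j$, for $1\le j\le k$, marks level-$j$ nodes $a,b$ with exactly one node of level $j+1$ and no node of higher level between them. It says that the bit of $b$ is not the bit that incrementing produces at $a$. That bit is the flipped bit of $a$ if all earlier level-$j$ digits in its block are $1$, and the bit of $a$ otherwise.
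\item $\mathit{Bad}$ marks an inner position $a$ of a configuration and a position $b$ of the next one, reached through child $d$ of the $\$$-node between them. It says that the letter of $b$ differs from $\delta_d$ applied to the three symbols around $a$.
\end{itemize}
The last two are disjunctions of a constant number of patterns. The final formula is
\[
(\pr{shape}(r)*R)\ \wedge\ \neg\mathit{Inc}_0\ \wedge\ \bigwedge_{j=1}^k\neg\Match_j[\mathit{Inc}_j]\ \wedge\ \neg\Match_{k+1}[\mathit{Bad}].
\]

Given (G2), the test $\neg\mathit{Inc}_0$ holds iff the tree is $1$-correct. On a $j$-correct tree, $\neg\Match_j[\mathit{Inc}_j]$ says that consecutive digits of level $j+1$ have consecutive indices modulo $T_{j+1}$. Given (G2), this holds iff the tree is $(j+1)$-correct. On a $(k+1)$-correct tree, all configurations have length $T_{k+1}$, and the last test says that each is the appropriate successor of the preceding one. By (G3), the models are therefore encodings of finite accepting computation trees, and every such tree has an encoding.

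The formula has rank $k$ and polynomial size. It has $\Theta(m)$ constants, and both the formula and each rule have $O(m)$ variables. Every rule allocates its first parameter and has all call roots among the fields of that cell. Every existential variable of a rule is the root of a call. So all rules are connected and established. \qed

\end{document}
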